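# The null law of the high-dimensional portmanteau statistic for every dimension, covariance and number of lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lam, Yao and Yao proved a central limit theorem for the sum of the squared Frobenius norms of the first $q$ sample autocovariance matrices. They assumed independent components, a bounded covariance spectrum, fixed $q$, and dimension proportional to the sample size $T$. We remove all four restrictions. We approximate the statistic by an explicit quadratic polynomial in Gaussian variables, with an error that depends only on $T$ and on moments of two scalar variables. We also obtain necessary and sufficient conditions for asymptotic normality, a Berry–Esseen bound of optimal order, and one calibration that is valid in all regimes.

## 1. Setting and previous results

Let $x_1,\dots,x_T$ be i.i.d. vectors in $\mathbb R^p$ with mean zero and covariance $\Sigma\neq0$. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$, and put $a_k=\operatorname{tr}\Sigma^k$. As in [1], time indices are read modulo $T$, and
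$$\widehat\Sigma_\tau=\frac1T\sum_t x_tx_{t-\tau}^\top,\qquad G_q=\sum_{\tau=1}^q\|\widehat\Sigma_\tau\|_F^2 .$$
Lags $\tau$ and $T-\tau$ give the same norm, so we take $1\le q<T/2$ throughout. We study the centred statistic and its off-diagonal part:
$$S=TG_q-qa_1^2,\qquad U=\frac1T\sum_{\tau=1}^q\sum_{s\ne t}\langle x_s,x_t\rangle\langle x_{s+\tau},x_{t+\tau}\rangle .$$

The best results I know for these statistics are the following.

* **Li, Lam, Yao and Yao** [1, Theorem 2.1] prove that $S$ is asymptotically normal when $q$ is fixed, $p/T\to c\in(0,\infty)$ and $\lambda_1=O(1)$. They assume $x_t=\Sigma^{1/2}z_t$, where $z_t$ has i.i.d. coordinates with four moments.
* **Feng, Liu and Ma** [2, Theorem 4] use the off-diagonal statistic and remove the relation between $p$ and $T$. They assume fixed $q$, independent components with four moments, and $a_4=o(a_2^2)$.
* **Chang, He, Li and Lin** [3, Theorems 1 and 2] remove the independent components assumption. Their hypotheses include fixed $q$, $\lambda_1=O(1)$, $a_2\asymp p$ and $E\langle x_1,x_2\rangle^4=O(p^2)$. They obtain a weighted chi-square limit for $U$ when $p$ is fixed, a normal limit when $p\to\infty$, and a bootstrap valid in both cases. Their Proposition 1 treats the diagonal part under sixteen moments.
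* For **scalar** series, Hong [4] allows $q\to\infty$ with $q/T\to0$, and Xiao and Wu [5] treat dependent data. Milhøj [6] studied a frequency-domain statistic that uses all lags.

The high-dimensional theorems above keep $q$ fixed, exclude dominant eigenvalues when $p\to\infty$, and give no rate of convergence.

## 2. New results

Put
$$h=\langle x_1,x_2\rangle/\sqrt{a_2},\qquad y_t=|x_t|^2-a_1,\qquad v=Ey_1^2,\qquad V=y_1/\sqrt v .$$
We assume $v<\infty$ only in statements about $S$, and we set $V=0$ if $v=0$.

Let $(N_\tau,n_\tau)$, $\tau\le q$, be i.i.d. centred Gaussian elements of $\mathbb R^{p\times p}\times\mathbb R$ with the covariance of $(x_1x_2^\top,y_1y_2)$. Let $\chi_{ij}^2$ be independent chi-square variables with $q$ degrees of freedom. The letter $Z$ always denotes an independent standard normal variable. Define
$$W_0=\sum_{i,j}\lambda_i\lambda_j(\chi^2_{ij}-q)+2q\sqrt{\frac{a_4}T}\,Z,$$
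$$W=\sum_{\tau=1}^q\Big(\|N_\tau\|_F^2-a_1^2+\frac{n_\tau}{\sqrt T}\Big)+2q\sqrt{\frac{a_4+a_1^2v}{T}}\,Z .$$
Their variances are
$$\sigma_0^2=2qa_2^2+\frac{4q^2a_4}{T},\qquad \sigma^2=\sigma_0^2+\frac{4q^2a_1^2v+qv^2}{T}.$$
The term $4q^2a_4/T$ is negligible for fixed $q$, but it can be of leading order when $q\asymp T$.

A *gauge* is a nondecreasing function $\phi:[0,\infty)\to[1,\infty)$ such that $\phi(1)=1$, $\phi(u)/u$ is nonincreasing, and $\phi(uu')\le\phi(u)\phi(u')$. Write $\Phi(u)=u^2\phi(|u|)$. The main examples are $\phi(u)=\max(1,u)^\epsilon$ with $0<\epsilon\le1$.

Let $d_K$ be the Kolmogorov distance. Let $d_3(X,X')$ be the supremum of $|Ef(X)-Ef(X')|$ over $f\in C^3$ with $|f'|,|f''|,|f'''|\le1$. The letter $C$ denotes absolute constants.

**Theorem 1 (uniform approximation).** For every $T$, $p$, $q<T/2$, every law of $x_1$ and every gauge, the following hold with $\delta=K^2/\phi(\sqrt T)$.

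1. If $E\Phi(h)\le K$, then $d_3(U/\sigma_0,W_0/\sigma_0)\le C\delta$ and $d_K(U,W_0)\le C\delta^{1/7}$.
2. If also $E\Phi(V)\le K$, then $d_3(S/\sigma,W/\sigma)\le C\delta$ and $d_K(S,W)\le C\delta^{1/7}$.

Bounded third moments of $h$ and $V$ therefore give the rate $T^{-1/2}$ in $d_3$.

In asymptotic statements $T\to\infty$, while $p$, $q$ and the law of $x_1$ may depend on $T$ arbitrarily.

**Theorem 2 (exact conditions for normality).** Suppose that $h^2$ is uniformly integrable. Then $d_K(U,W_0)\to0$. Moreover, with
$$\gamma=\frac{a_4}{a_2^2},\qquad \hat a_2=\frac1{T(T-1)}\sum_{s\ne t}\langle x_s,x_t\rangle^2,$$
the following hold.

1. $U/\sigma_0\Rightarrow Z$ if and only if $\gamma/q\to0$.
2. $U/(\sqrt{2q}\,\hat a_2)\Rightarrow Z$ if and only if $\gamma\,(1/q+q/T)\to0$.
3. If $V^2$ is also uniformly integrable, then $d_K(S,W)\to0$, and $S/\sigma\Rightarrow Z$ if and only if $\lambda_1^2/\sigma\to0$.

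Part 2 gives the exact range of validity of the normal calibration used in [2].

**Theorem 3 (Berry–Esseen bound).** If $Eh^4\le\kappa$, then
$$d_K(U/\sigma_0,Z)\le C\Big(\frac{\kappa}{\sqrt T}+\frac{\lambda_1^2}{\sigma_0}\Big).$$
If also $EV^4\le\kappa$, the same bound holds with $(S,\sigma)$ in place of $(U,\sigma_0)$.

**Theorem 4 (one test for all regimes).** Let $M$ be the $T\times T$ matrix with entries $T^{-1}\langle x_s,x_t\rangle1_{s\ne t}$. Define $\widehat W$ as $W_0$, with the eigenvalues of $M$ in place of the $\lambda_i$ and $\operatorname{tr}M^4$ in place of $a_4$. If $h^2$ is uniformly integrable, then the p-value $P(\widehat W\ge U\mid x_1,\dots,x_T)$ converges in law to the uniform distribution on $[0,1]$.

**Comparison with earlier work.** The hypotheses of [2] and [3] imply $Eh^4=O(1)$. So all our statements on $U$ apply in their settings, and Theorem 3 adds a rate with no extra assumption.

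If $x_t=\Sigma^{1/2}z_t$ with i.i.d. coordinates of a fixed law, our integrability conditions hold for arbitrary $\Sigma$. They require only two moments for $U$ and four for $S$ (see Section 3). In that model $v=2a_2+(\nu_4-3)\sum_i\Sigma_{ii}^2$, where $\nu_4$ is the fourth moment. In the regime and notation of [1], with $s_2>0$, we have $\lambda_1^2/\sigma=O(1/p)$ and
$$\sigma^2/T^2\to 2qc^2s_2^2+4q^2c^3s_1^2\{2s_2+(\nu_4-3)s_{d,2}\}.$$
Thus [1, Theorem 2.1], with $s_1$ in its centring read as $a_1/p$, is a special case of Theorem 2.

Section 7 shows that the rate $T^{-1/2}$ and the term $\lambda_1^2/\sigma_0$ cannot be improved in general. I do not claim that the exponent $1/7$ is sharp. All results concern the null hypothesis.

The proof of Theorem 1 applies Lindeberg's replacement method for multilinear forms [7, 8] twice, first in time and then in frequency.

## 3. Tools

We use standard facts on Wiener chaos [9]: orthogonality, Wick's formula, and the equivalence of $L^r$ norms for Gaussian polynomials of bounded degree. We also use the Carbery–Wright inequality [10]. It states that a polynomial $X$ of degree at most two in Gaussian variables, with variance one, satisfies
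$$\sup_zP(|X-z|\le\varepsilon)\le C\sqrt\varepsilon.\tag{1}$$

Every gauge satisfies $\Phi(2u)\le8\Phi(u)$ and $\Phi(uu')\le\Phi(u)\Phi(u')$. Since $\phi(\sqrt T|u|)\ge\phi(\sqrt T)\min(1,|u|)$, we have
$$\psi(u):=u^2\min(1,|u|)\le\frac{\Phi(\sqrt T u)}{T\phi(\sqrt T)}.\tag{2}$$
We also have a Jensen-type inequality:
$$\Phi(\|X\|_2)\le3E\Phi(X).\tag{3}$$
To prove it, put $s=\|X\|_2$. Separating the cases $|X|\le s/2$ and $|X|>s/2$ gives $X^2\phi(s)\le\Phi(s)/4+2\Phi(X)$. Now take expectations.

Let $(\xi_t)$ be independent. A variable is *canonical on $I$* if it depends only on $(\xi_t)_{t\in I}$ and integrates to zero in each of these arguments.

**Lemma 1.** Let $F=\sum_iF_i$ be a finite sum, where $F_i$ is canonical on $I_i$, $1\le|I_i|\le4$, and no set occurs more than 24 times. If $E\Phi(F_i/c_i)\le A$ for all $i$ and $c^2=\sum c_i^2$, then $E\Phi(F/c)\le CA$. Likewise, $\|F\|_4^2\le C\sum\|F_i\|_4^2$.

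*Proof.* The Burkholder–Davis–Gundy inequality [11] states that martingale differences satisfy
$$E\Psi\Big(\Big|\sum d_i\Big|\Big)\le C_b\,E\Psi\Big(\big(\sum d_i^2\big)^{1/2}\Big)$$
whenever $\Psi$ is convex and increasing, $\Psi(0)=0$ and $\Psi(2u)\le b\Psi(u)$. It applies to $\Phi$ with an absolute constant, because the convex function $\int_0^u\Phi(s)s^{-1}ds$ lies between $\Phi/8$ and $\Phi$. Combining it with (3) for the weights $c_i^2/c^2$ proves the assertion for a martingale difference sequence.

Suppose that the sets $I_i$ are distinct and of equal size. Grouping the terms by the largest element of $I_i$ gives martingale differences. Within each group, grouping by the second largest element gives martingale differences again, and so on. At most four applications of the previous step give the claim.

In general, split the sum into at most 96 such families. The same proof works with $u^4$ in place of $\Phi$. ∎

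**Lemma 2 (Lindeberg).** Let $P$ be affine in each of its vector arguments. Let $(\xi_j)$ and $(\tilde\xi_j)$ be independent sequences of independent centred vectors with $\operatorname{Cov}\xi_j=\operatorname{Cov}\tilde\xi_j$. Put $B_j=P-P|_{\xi_j=0}$. Then
$$d_3(P(\xi),P(\tilde\xi))\le2\sum_j\max E\psi(B_j),$$
where the maximum is over hybrid sequences whose $k$th entry is $\xi_k$ or $\tilde\xi_k$.

*Proof.* Replace one argument at a time, and expand $f$ to second order about $P|_{\xi_j=0}$. The Taylor polynomials have equal expectations, and each remainder is at most $\psi(B_j)$. ∎

**Uniform integrability gives an unbounded gauge.** Let $X$ range over a family with $EX^2\le1$ and $X^2$ uniformly integrable. Choose $b_k\ge2^k$ such that $\sup E[X^2\min(1,\log_+|X|/b_k)]\le2^{-k}$, and set
$$\phi(u)=1+\sum_{k\ge1}\min(1,\log_+u/b_k).$$
The sum is a subadditive, 1-Lipschitz, unbounded function of $\log_+u$. Hence $\phi$ is an unbounded gauge, and $\sup E\Phi(X)\le2$.

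**Independent components.** In the model $x_t=\Sigma^{1/2}z_t$,
$$\langle x_1,x_2\rangle=\sum_{i,j}\Sigma_{ij}z_{1i}z_{2j},\qquad y_1=\sum_i\Sigma_{ii}(z_{1i}^2-1)+2\sum_{i<j}\Sigma_{ij}z_{1i}z_{1j}.$$
Both are sums of canonical variables on distinct sets. Take an unbounded gauge for $z_{11}$ and, if $\nu_4<\infty$, also for the standardized $z_{11}^2-1$. Lemma 1 then bounds $E\Phi(h)$, and $E\Phi(V)$ when $\nu_4<\infty$, uniformly in $\Sigma$. This proves the claim made in Section 2.

## 4. Proof of Theorem 1

By scaling, assume $\sigma=1$, so that $2qa_2^2\le1$. Note that $K\ge1$ and $\delta\ge T^{-1/2}$.

Let $U^\circ$ be the part of $U$ in which $s,t,s+\tau,t+\tau$ are distinct. Then
$$S=U^\circ+R+D_1+D_2,$$
where $R=\sum_tR_t$ and
$$R_t=\frac2T\sum_{\tau\le q}\langle x_{t-\tau},x_t\rangle\langle x_t,x_{t+\tau}\rangle,\qquad D_1=\frac{2qa_1}T\sum_ty_t,\qquad D_2=\frac1T\sum_{\tau\le q}\sum_ty_ty_{t-\tau}.$$

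Apart from the moment bound, we use only two facts about $y_t$: it is a centred function of $x_t$, and $E|y_t|\le2a_1$. Replacing $y_t$ by $0$ turns $(S,W,\sigma)$ into $(U,W_0,\sigma_0)$. It therefore suffices to treat $S$, both here and in Section 5.

### Step 1. Replacement in time

The variable $F=U^\circ+D_1+D_2$ is affine in each $\xi_t=(x_t,y_t)$. Let $(g_t,\eta_t)$ be i.i.d. centred Gaussian vectors with the covariance of $\xi_t$.

Put $w_t=x_t^\top\Sigma x_t/a_2$. Since $w_1=E[h^2\mid x_1]$, inequality (3) gives
$$E\Phi(\sqrt{w_1})\le3K.\tag{4}$$
The variable $\langle x_1,g_2\rangle/\sqrt{a_2}$ has the law of $\sqrt{w_1}Z$. The variable $\langle g_1,g_2\rangle/\sqrt{a_2}$ has fourth moment at most 9. Hence, in every hybrid, each term of $F$ is canonical and has $\Phi$-moment at most $CK^2$ after standardization.

Each index set occurs at most 24 times. The squared $L^2$ norms of the terms containing a given index $t$ sum to at most
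$$4qa_2^2/T+4q^2a_1^2v/T^2+2qv^2/T^2\le2/T .$$
By Lemma 1, the sum $B_t$ of these terms satisfies
$$\|B_t\|_2\le CT^{-1/2},\qquad E\Phi(\sqrt TB_t)\le CK^2.\tag{5}$$
Lemma 2 and (2) now give $d_3(F(x,y),F(g,\eta))\le C\delta$.

### Step 2. The remainder $R$

For any Borel set $\mathcal E$,
$$\Big\|\sum_tR_t1_{\mathcal E}(x_t)\Big\|_2^2\le\frac{24qa_2^2}{T}E[w_1^21_{\mathcal E}(x_1)].\tag{6}$$
Indeed, each of the $qT$ terms has second moment $4T^{-2}a_2^2E[w_1^21_{\mathcal E}(x_1)]$. The terms $(t,\tau)$ and $(t',\tau')$ are uncorrelated unless both of $t\pm\tau$ lie in $\{t',t'\pm\tau'\}$. Since $0<2\tau'<T$, this leaves at most six choices of $(t',\tau')$.

We also have $E[R_t^2\mid x_t]=4qa_2^2w_t^2/T^2\le2w_t^2/T^2$. Put $R'=\sum_tR_t1\{w_t\le T\}$. By (6), (2) and (4),
$$E|R-R'|+ER'^2\le CT\,E\psi(\sqrt{w_1/T})\le C\delta.$$
For a test function $f$, Taylor's formula therefore gives
$$|Ef(F+R)-Ef(F)|\le|E[f'(F)R]|+C\delta.$$

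Let $\bar R_t=\frac2T\sum_\tau x_{t-\tau}^\top\Sigma x_{t+\tau}$, which is $R_t$ with $x_t$ integrated out. Each pair of indices occurs at most twice in $\sum_t\bar R_t$. Hence $\|\bar R_t\|_2\le C/T$ and $\|\sum_t\bar R_t\|_2\le CT^{-1/2}$. Since $F-B_t$ does not depend on $x_t$,
$$E[f'(F)R]=E\Big[f'(F)\sum_t\bar R_t\Big]+\sum_tE\big[\{f'(F)-f'(F-B_t)\}(R_t-\bar R_t)\big].$$
Its absolute value is at most $CT^{-1/2}+\sum_tE[\min(2,|B_t|)\,|R_t|]$.

Put $b_t=E[B_t^2\mid x_t]^{1/2}$. Conditional Cauchy–Schwarz and the inequality $u^2\min(1,b)\le\psi(u)+\psi(b)$ give
$$E[\min(2,|B_t|)\,|R_t|]\le CE\Big[\frac{w_t}T\min(1,b_t)\Big]\le CE\big[\psi(\sqrt{w_t/T})+\psi(b_t)\big].$$
By (2)–(5), this is at most $C\delta/T$. Thus $d_3(S,F)\le C\delta$.

### Step 3. Projection on the fourth chaos

In Steps 3 and 4, $D_1$ and $D_2$ are evaluated at $\eta$. Let
$$Y=\Big(T^{-1/2}\sum_tg_tg_{t-\tau}^\top\Big)_{\tau\le q},\qquad Q=J_4|Y|^2,$$
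where $|\cdot|$ is the Euclidean norm and $J_4$ is the projection on the fourth Wiener chaos. Then
$$Q-U^\circ(g)=J_4R(g)+\frac1T\sum_{\tau,t}(|g_t|^2-a_1)(|g_{t-\tau}|^2-a_1).$$
The last sum has variance $4qa_2^2/T$. For Gaussian data $Ew_1^2\le3$, so (6) gives
$$\|Q-U^\circ(g)\|_2\le CT^{-1/2}.\tag{7}$$

Next we compute $EQ^2$. Let
$$\mathcal A=\{(t_1,\dots,t_4)\in\mathbb Z_T^4:\ t_3-t_1=t_4-t_2\in\{\pm1,\dots,\pm q\}\}.$$
Then $|Y|^2=(2T)^{-1}\sum_{\mathcal A}\langle g_{t_1},g_{t_2}\rangle\langle g_{t_3},g_{t_4}\rangle$. Both $\mathcal A$ and the summand are invariant under the Klein four-group of permutations of the positions. Wick's formula therefore gives
$$EQ^2=T^{-2}\sum_\pi|\mathcal A\cap\pi\mathcal A|\,\omega_\pi .$$
Here $\pi$ runs over the six permutations of positions $2,3,4$. The weight $\omega_\pi$ equals $a_2^2$ if $\pi$ fixes position 2, and $a_4$ otherwise.

For the identity, the count is $2qT^2$. For the transposition $(2\,3)$, it is $4q^2T$. Each remaining permutation forces $2(t_3-t_1)=0$, which is impossible, or $2(t_2-t_1)=0$. Its count is thus at most $4qT$. Consequently
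$$EQ^2=2qa_2^2+4q^2a_4/T+O(1/T),\tag{8}$$
with an absolute implied constant.

### Step 4. Replacement in frequency

Let $(\hat g_j,\hat\eta_j)=T^{-1/2}\sum_te^{-2\pi\mathrm ijt/T}(g_t,\eta_t)$. These vectors are independent for $0\le j\le T/2$. The lag-$\tau$ component of $Y$ equals
$$T^{-1/2}\sum_{j\in\mathbb Z_T}e^{2\pi\mathrm ij\tau/T}\hat g_j\hat g_j^*,$$
and
$$D_2=T^{-1}\sum_{\tau\le q}\sum_{j\in\mathbb Z_T}e^{2\pi\mathrm ij\tau/T}|\hat\eta_j|^2,\qquad D_1=2qa_1T^{-1/2}\hat\eta_0.$$

For $0\le j\le T/2$, let $Y_j$ and $\ell_j$ be the centred contributions of the frequencies $\pm j$ to $Y$ and $D_2$. They belong to the second chaos, and $Y=\sum Y_j$, $D_2=\sum\ell_j$. Put $\zeta_j=J_4|Y_j|^2$. Then
$$Q+D_2=P\big((Y_j,\zeta_j+\ell_j)_j\big),\qquad P\big((m_j,z_j)_j\big):=\sum_{j\ne k}\langle m_j,m_k\rangle+\sum_jz_j .$$

Let $\mathcal C_j$ be the covariance operator of $Y_j$. The sum $\mathcal C=\sum\mathcal C_j$ is the covariance of $Y$, namely $I_q\otimes\Sigma\otimes\Sigma$. We need three estimates.

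**(a)** From the formula for $Y_j$,
$$\operatorname{tr}(\mathcal C_j\mathcal C)\le\frac{4q}TE|\Sigma^{1/2}\hat g_j|^4\le\frac{12qa_2^2}T\le\frac CT.$$

**(b)** Up to terms of lower degree, $|Y_j|^2$ is a sum of at most $Cq$ products $\langle u_1,u_2\rangle\langle u_3,u_4\rangle$, with coefficients bounded by $C/T$ and $u_i\in\{\operatorname{Re}\hat g_j,\operatorname{Im}\hat g_j\}$. Centring the two factors does not change $J_4$ of the product. Each centred factor has $L^4$ norm at most $C\sqrt{a_2}$. Hence $\|\zeta_j\|_2\le Cqa_2/T\le CT^{-1/2}$.

**(c)** We have $\sum\|\ell_j\|_2^2=qv^2/T\le1$, and we claim that $\max_j\|\ell_j\|_2\le C\delta$. Assume $v>0$ and put $r=\sqrt v/a_1$. Since $2qa_1\sqrt v\le\sqrt T$, we get $\|\ell_j\|_2\le Cqv/T\le Cr/\sqrt T$. Since $E|V|\le2/r$,
$$1=EV^2\le\frac r4E|V|+\frac K{\phi(r/4)}\le\frac12+\frac K{\phi(r/4)}.$$
Thus $\phi(r)\le8K$. The claim follows from $\min(1,r/\sqrt T)\le\phi(r)/\phi(\sqrt T)$.

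By (a) and (b), the part of $P$ that involves argument $j$ has $L^2$ norm at most
$$CT^{-1/2}+\|\ell_j\|_2.\tag{9}$$
In particular, replacing argument $0$ by an independent copy changes $P$ by at most $C\delta$ in $L^2$. At this cost, we may treat $D_1$ as an independent Gaussian summand.

Let $(\tilde Y_j,\tilde\ell_j)$ be independent centred Gaussian vectors with the covariances of $(Y_j,\ell_j)$. Put
$$\tilde\zeta_j=|\tilde Y_j|^2-E|\tilde Y_j|^2,\qquad X=\sum_{j\ne k}\langle\tilde Y_j,\tilde Y_k\rangle+\sum_j\tilde\ell_j,$$
$$\tilde P=P\big((\tilde Y_j,\tilde\zeta_j+\tilde\ell_j)_j\big)=\Big|\sum_j\tilde Y_j\Big|^2-qa_1^2+\sum_j\tilde\ell_j .$$
By (a), $\|\tilde\zeta_j\|_2^2=2\operatorname{tr}\mathcal C_j^2\le C/T$, so (9) also holds for $\tilde P$.

Chaoses of different orders are orthogonal. Hence $\zeta_j$ is uncorrelated with $(Y_j,\ell_j)$, and $\tilde\zeta_j$ is uncorrelated with $(\tilde Y_j,\tilde\ell_j)$.

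Apply Lemma 2 to $Q+D_2$ and to $\tilde P$, replacing their arguments by Gaussian vectors. All hybrids are Gaussian polynomials of degree at most four, so $E\psi(B_j)\le C\|B_j\|_2^3$. By (9) and (c),
$$d_3(Q+D_2,\,X+\beta Z)+d_3(\tilde P,\,X+\tilde\beta Z)\le C\delta,$$
where $\beta^2=\sum\|\zeta_j\|_2^2$ and $\tilde\beta^2=2\sum\operatorname{tr}\mathcal C_j^2$.

Now
$$EQ^2=2\sum_{j\ne k}\operatorname{tr}(\mathcal C_j\mathcal C_k)+\beta^2=2qa_2^2-\tilde\beta^2+\beta^2.$$
Comparison with (8) gives $\beta^2=\tilde\beta^2+4q^2a_4/T+O(1/T)$. Adding an independent variable does not increase $d_3$, so
$$d_3\Big(Q+D_1+D_2,\ \tilde P+2q\sqrt{(a_4+a_1^2v)/T}\,Z\Big)\le C\delta.\tag{10}$$

The $qT$ vectors $(g_tg_{t-\tau}^\top,\eta_t\eta_{t-\tau})$ are uncorrelated, and each has the covariance of $(x_1x_2^\top,y_1y_2)$. Therefore $(\sum\tilde Y_j,\sum\tilde\ell_j)$ has the law of $((N_\tau)_\tau,T^{-1/2}\sum n_\tau)$. The second variable in (10) thus has the law of $W$.

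Steps 1 and 2, (7) and (10) give $d_3(S,W)\le C\delta$. Smoothing an indicator at scale $\varepsilon\le1$ and using (1) gives $d_K(S,W)\le C(\delta\varepsilon^{-3}+\sqrt\varepsilon)$. Take $\varepsilon=\min(1,\delta^{2/7})$. ∎

## 5. Proof of Theorem 3

Let $F=\sum_{1\le|I|\le4}F_I$ be a function of $x_1,\dots,x_T$, with $F_I$ canonical on $I$. Choose an orthonormal basis $(e_i)$ of the centred square-integrable functions of $x_1$. The part of $F$ of order $m$ can be written as
$$\frac1{m!}\sum k_m\big((t_1,i_1),\dots,(t_m,i_m)\big)\,e_{i_1}(x_{t_1})\cdots e_{i_m}(x_{t_m}),$$
where the array $k_m$ is symmetric and vanishes when two times coincide.

A *flattening* of an array is the matrix obtained by splitting its arguments into two nonempty groups. Let $\theta$ be the largest operator norm of a flattening of $k_2$, $k_3$ or $k_4$. It does not depend on the basis.

The next lemma follows the methods of Shao and Zhang [12] and Privault and Serafin [13]. We prove the form we need.

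**Lemma 3.** If $\sum_{I\ni t}\|F_I\|_4^2\le A/T$ for every $t$, then
$$d_K(F,Z)\le|1-EF^2|+C(A/\sqrt T+\theta\|F\|_2).$$

*Proof.* Let $E_t$ integrate out $x_t$, and put $\partial_t=1-E_t$. Write $E_J$ and $\partial_J$ for the products over $t\in J$. Let $\Delta_t$ be the change caused by replacing $x_t$ with an independent copy $x_t'$, and let $E'$ integrate out the copies. With $H=\sum F_I/|I|$ we have $\sum_t\partial_tH=F$, and hence
$$E[Ff(F)]=\tfrac12\sum_tE[\Delta_tH\,\Delta_tf(F)].$$

Let $f$ be the bounded solution of $f'(u)-uf(u)=1_{u\le z}-P(Z\le z)$. Then $|f'|\le1$, and $uf(u)$ is increasing and bounded by 1 in absolute value [14, Lemma 2.3]. With $\rho(u)=uf(u)+1_{u>z}$, it follows that
$$|\Delta_tf(F)-f'(F)\Delta_tF|\le\Delta_tF\,\Delta_t\rho(F).$$
Exchanging $x_t$ and $x_t'$, and using $|\rho|\le2$, we obtain
$$d_K(F,Z)\le E|1-\Gamma|+2\Big\|\sum_tu_t\Big\|_2,\tag{11}$$
where $\Gamma=\frac12\sum_tE'[\Delta_tH\Delta_tF]$ and $u_t=E'[|\Delta_tH|\Delta_tF]$. By antisymmetry, $E_tu_t=0$.

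Define the seminorm $[X]^2=\sum_s\|\partial_sX\|_2^2=\frac12\sum_s\|\Delta_sX\|_2^2$. The operators $E_t$ and $\partial_t$ do not increase it. It has two further properties.

1. If $E_tX_t=0$ for all $t$, then $\|\sum X_t\|_2^2=\sum_{s,t}E[\partial_tX_s\,\partial_sX_t]\le\sum_t[X_t]^2$.
2. Let $X$ and $X'$ be canonical sums of order at most four, with $\sum\|X_I\|_4^2\le c$ and $\sum\|X'_I\|_4^2\le c$. Then $[XX']+[\,|X|X'\,]\le Cc$.

For property 2, note that $\Delta_s$ of either product has $L^2$ norm at most $\|\Delta_sX\|_4\|X'\|_4+\|X\|_4\|\Delta_sX'\|_4$. Lemma 1 gives $\|X\|_4^2+\sum_s\|\Delta_sX\|_4^2\le Cc$, and likewise for $X'$.

Property 2, with $x_t'$ as an extra variable, gives $[u_t]\le CA/T$. By property 1, the last term of (11) is at most $CA/\sqrt T$.

Next, $\Gamma=\sum_t(1-\partial_t/2)(\partial_tH\,\partial_tF)$. We compare it with
$$\Gamma^*=\sum_{I,I'}\frac{|I\cap I'|}{|I|}E_{I\cap I'}[F_IF_{I'}]=\sum_t\sum_J(-1)^{|J|}\partial_J\big(\partial_{J\cup\{t\}}H\;\partial_{J\cup\{t\}}F\big).$$
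The equality comes from expanding $E_{I\cap I'}=\prod_{s\in I\cap I'}(1-\partial_s)$.

The terms with $J=\emptyset$ cancel in $\Gamma-\Gamma^*$. What remains is a combination, with bounded coefficients, of the variables $\partial_J(\partial_LH\,\partial_LF)$ with $\emptyset\ne J\subset L$ and $|L|\le4$. Group them by $s=\min J$. Group $s$ is annihilated by $E_s$, and by property 2 its seminorm is at most
$$C\sum_{L\ni s}\sum_{I\supset L}\|F_I\|_4^2\le CA/T.$$
Property 1 gives $\|\Gamma-\Gamma^*\|_2\le CA/\sqrt T$.

The terms of $\Gamma^*$ with $I=I'$ sum to $EF^2$. For the others, fix $m=|I|$, $m'=|I'|$ and $l=|I\cap I'|$, where $1\le l<\max(m,m')$. These terms add up to a multilinear form in the $e_i(x_t)$. Up to a constant factor, its coefficient array is the contraction of $k_m$ and $k_{m'}$ over $l$ arguments, restricted to distinct times.

The contraction is a matrix product. One factor has operator norm at most $\theta$, and the other has Hilbert–Schmidt norm at most $C\|F\|_2$. Hence $\|\Gamma^*-EF^2\|_2\le C\theta\|F\|_2$, which completes the proof. ∎

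We now prove Theorem 3. Normalize $\sigma=1$. We may assume $\kappa\le\sqrt T$, since the bound is trivial otherwise.

**Truncation.** Put $\mu_t=E[\langle x_t,x_t'\rangle^4\mid x_t]/a_2^2$. Then $E\mu_t\le\kappa$ and $w_t^2\le\mu_t$. Set
$$R'=\sum_tR_t1\{\mu_t\le\kappa T^{3/2}\},\qquad F=U^\circ+D_1+D_2+R'.$$
Markov's inequality gives $P(F\ne S)\le T^{-1/2}$, and (6) gives $\|R'\|_2\le C\sqrt{\kappa/T}$.

The variables $U^\circ,D_1,D_2$ are orthogonal, and $\|U^\circ\|_2=\|U^\circ(g)\|_2$ by multilinearity. So (7) and (8) give $|1-EF^2|\le C\sqrt{\kappa/T}$.

**The constant $A$.** Each term of $R'$ has squared $L^4$ norm at most $4\kappa a_2^2T^{-5/4}$. It splits into two canonical pieces, on $\{t,t\pm\tau\}$ and on $\{t\pm\tau\}$. At most $3q$ of these terms contain a given index.

Each term of $U^\circ+D_1+D_2$ has squared $L^4$ norm at most $\kappa$ times its variance. Every index set occurs boundedly often. The count in Step 1 therefore shows that we may take $A=C\kappa$.

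**The constant $\theta$.** The arrays of $R'$ have Hilbert–Schmidt norm at most $C\sqrt{\kappa/T}$.

The array of $D_2$ has operator norm $2qv/T$. Hölder's inequality gives $\sqrt v\le\sqrt\kappa\,E|y_1|\le2\sqrt\kappa\,a_1$, so this norm is at most $2\sqrt{\kappa/T}$.

For $U^\circ$, take a basis containing the standardized principal components of $x_1$, and consider the array
$$k=\frac1{2T}\,1_{\mathcal A}(t_1,\dots,t_4)\,\lambda_{i_1}\lambda_{i_3}1\{i_1=i_2,\ i_3=i_4\}.$$
The array $k_4$ is obtained from $k$ by deleting the entries with repeated times and summing over the 24 permutations. At most $6qT$ time tuples are deleted, so the deleted part has Hilbert–Schmidt norm at most $CT^{-1/2}$.

Each flattening of $2Tk$ is the Kronecker product of a zero–one time matrix and a space matrix. Bounding the norm of the former through its row and column sums gives the following.

| Split | Bound for the time matrix | Norm of the space matrix |
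|---|---|---|
| one argument against three | $\sqrt{2qT}$ | $\lambda_1\sqrt{a_2}$ |
| $\{1,2\}$ against $\{3,4\}$ | $2q$ | $a_2$ |
| $\{1,3\}$ against $\{2,4\}$ | $T$ | $\lambda_1^2$ |
| $\{1,4\}$ against $\{2,3\}$ | $2q$ | $\lambda_1^2$ |

Since $\lambda_1^2\le a_2\le(2q)^{-1/2}$ and $2q<T$, we get $\theta\le C(\sqrt{\kappa/T}+\lambda_1^2)$. Lemma 3 completes the proof. ∎

## 6. Proofs of Theorems 2 and 4

Theorem 1, with an unbounded gauge from Section 3, gives $d_K(U,W_0)\to0$. It also gives $d_K(S,W)\to0$ when $V^2$ is uniformly integrable.

Estimating a spectrum from the Gram matrix with its diagonal deleted is an idea of Koltchinskii and Giné [15]. Spectral calibration of kernel tests appears in [16]. We need a version in which the law varies with $T$.

**Lemma 4.** Normalize $a_2=1$. If $h^2$ is uniformly integrable, then $\operatorname{tr}M^k-a_k\to0$ in probability for each $k\ge2$.

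*Proof.* Let $\mathcal H$ be the integral operator with kernel $\langle x,x'\rangle$ on $L^2$ of the law of $x_1$. Its nonzero eigenvalues are those of $\Sigma$. Define $\mathcal H_b$ and $M_b$ using the truncated kernel $\langle x,x'\rangle1\{|\langle x,x'\rangle|\le b\}$. Then
$$E\|M-M_b\|_F^2\le\|\mathcal H-\mathcal H_b\|_{HS}^2=E[h^21_{|h|>b}],$$
which tends to zero uniformly in $T$ as $b\to\infty$.

The map $B\mapsto\operatorname{tr}B^k$ is Lipschitz on Hilbert–Schmidt balls, with a dimension-free constant, and $E\|M\|_F^2\le1$. It therefore suffices to treat fixed $b$.

Expand $\operatorname{tr}M_b^k$ as an average of bounded terms over $k$-tuples. A fraction $O_k(1/T)$ of the tuples have a repeated index, and a fraction $O_k(1/T)$ of the pairs of tuples overlap. So the mean is $\operatorname{tr}\mathcal H_b^k+O_{b,k}(1/T)$ and the variance is $O_{b,k}(1/T)$. ∎

**Proof of Theorem 2.** In terms of independent standard normal variables, write
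$$W/\sigma=\sum_i\{\alpha_i(Z_i^2-1)+b_iZ_i\}.$$
Here $\alpha_i\ge0$, $\sum(2\alpha_i^2+b_i^2)=1$, and $\alpha:=\max\alpha_i=\lambda_1^2/\sigma$. For $k\ge3$, the $k$th cumulant is
$$2^{k-1}(k-1)!\sum\alpha_i^k+2^{k-3}k!\sum\alpha_i^{k-2}b_i^2 .$$
It lies between $\alpha^k$ and $C_k\alpha^{k-2}$. In particular, every moment is bounded along the sequence. Thus $W/\sigma\Rightarrow Z$ if and only if $\alpha\to0$. This proves part 3.

The same argument applies to $W_0$. We have
$$\frac{\sigma_0^2}{2qa_2^2}=1+\frac{2q\gamma}T\in[1,2],\qquad \frac{\lambda_1^4}{qa_2^2}\le\frac\gamma q\le\frac{\lambda_1^2}{\sqrt q\,a_2}.$$
So $\lambda_1^2/\sigma_0\to0$ if and only if $\gamma/q\to0$. This proves part 1.

By Lemma 4, $\hat a_2/a_2\to1$ in probability. The moments of $W_0/(\sqrt{2q}\,a_2)$ are bounded. This variable therefore converges to $Z$ exactly when its variance $1+2q\gamma/T$ tends to 1 and $W_0/\sigma_0\Rightarrow Z$. This proves part 2. ∎

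**Proof of Theorem 4.** Normalize $a_2=1$, so that $a_k\le1$ for $k\ge2$. The variable $W_0/\sqrt q$ is centred and has variance $2a_2^2+4qa_4/T$. For $k\ge3$, its $k$th cumulant is $2^{k-1}(k-1)!\,q^{1-k/2}a_k^2$. The conditional cumulants of $\widehat W/\sqrt q$ are given by the same formulas with $\operatorname{tr}M^k$ in place of $a_k$.

Put all samples on one probability space. By Lemma 4, every subsequence has a further subsequence along which both families of cumulants converge almost surely to the same deterministic limits. These limits are bounded by $C^kk!$, so they determine a law $\mathcal L$. By (1), $\mathcal L$ has no atoms.

Along this subsequence, $U/\sqrt q\Rightarrow\mathcal L$. The conditional distribution function of $\widehat W/\sqrt q$ converges uniformly to that of $\mathcal L$, almost surely. Hence the p-value converges in law to the uniform distribution. ∎

## 7. Sharpness

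**The rate $T^{-1/2}$.** Take $q=1$ and $x_t=b_t\varepsilon_t/\sqrt p$, where $b_t$ is Bernoulli$(1/2)$ and $\varepsilon_t$ is independent and uniform on $\{\pm1\}^p$. Then $Eh^4\le12$ and $|V|=1$.

Fix $T$ and let $p\to\infty$. Then $U\to0$ in $L^2$, $\lambda_1^2/\sigma\to0$ and $W/\sigma\Rightarrow Z$. With $e_t=2b_t-1$,
$$S/\sigma\Rightarrow X_T=(5T)^{-1/2}\sum_t(2e_t+e_te_{t-1}).$$
Since $X_T$ takes values in $(5T)^{-1/2}\mathbb Z$, we have $d_K(X_T,Z)\ge cT^{-1/2}$ for an absolute $c>0$.

For $d_3$, note that $E\exp(z\sqrt{5T}X_T)$ is the trace of the $T$th power of
$$\frac12\begin{pmatrix}e^{3z}&e^{-z}\\e^{-z}&e^{-z}\end{pmatrix}.$$
Near $z=0$, the eigenvalues of this matrix are $O(z)$ and $\exp(\frac52z^2+4z^3+O(z^4))$. Taking $z=\mathrm i/\sqrt{5T}$ gives $|E\sin X_T|\ge cT^{-1/2}$ for large $T$, whereas $E\sin Z=0$.

Thus the order $T^{-1/2}$ is optimal for $S$, both in the $d_3$ bound of Theorem 1 and in Theorem 3.

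**The spectral term.** Take Gaussian data with $\Sigma=I_p$, fix $p$ and $q$, and let $T\to\infty$. Then $U/\sigma_0$ tends to a standardized chi-square variable with $qp^2$ degrees of freedom. Its Kolmogorov distance from $Z$ has order $(qp^2)^{-1/2}$, which is the order of $\lambda_1^2/\sigma_0$.
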